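\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Bez}{\mathrm{B{\acute e}z}}
\newcommand{\cv}{\curlyvee}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}
\title{Divisorial sums are affine in each variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Igieobo, McKean, Sanchez, Taylor, and Wickelgren used configurations of rational points on the affine line to add motivic homotopy classes of self-maps of the projective line, and they computed the unstable degree of the result. We give a short proof of their formula. Excision and the exact sequence of a fibration show that these sums are affine in each variable. This reduces the formula to the case of linear maps, where it is a Vandermonde determinant.
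\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
A configuration of $n$ points in the plane gives a way of adding $n$ based maps out of $S^2$, and up to homotopy the sum does not remember the configuration. Igieobo, McKean, Sanchez, Taylor, and Wickelgren \cite{IMSTW} discovered that the corresponding sum in unstable motivic homotopy theory does remember it, and they determined exactly how. The purpose of this note is to give a short proof of their theorem.

Fix a field $k$ and a set $D=\{r_1,\ldots,r_n\}$ of $n$ distinct points of $\A^1(k)$. Collapsing the complement of $D$ gives the \emph{$D$-pinch map}
\[
\cv_D:\P^1\xrightarrow{c_D}\frac{\P^1}{\P^1-D}\cong\bigvee_{i=1}^n\frac{\P^1}{\P^1-\{r_i\}}\xrightarrow{\vee_i c_{r_i}^{-1}}\bigvee_{i=1}^n\P^1,
\]
in which $c_r$ is the collapse map $\P^1\to\P^1/(\P^1-\{r\})$, an $\A^1$-weak equivalence. The \emph{$D$-sum}, or \emph{divisorial sum}, of pointed $\A^1$-homotopy classes $f_1,\ldots,f_n\in[\P^1,\P^1]$ is
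\[
\sum_D(f_1,\ldots,f_n):=(\vee_i f_i)\circ\cv_D\in[\P^1,\P^1].
\]
By work of Morel \cite{Mor12} and Cazanave \cite{Caz12}, such a class is determined by its \emph{unstable degree} $\deg^u$, which lies in the group $\GW^u(k):=\GW(k)\times_{k^\times/(k^\times)^2}k^\times$.

\begin{thm}[{\cite[Theorem 1.1]{IMSTW}}]\label{thm:main}
Let $f_1,\ldots,f_n\in[\P^1,\P^1]$ be arbitrary. Write $\deg^u(f_i)=(\beta_i,d_i)$ and $m_i=\rank\beta_i\in\mathbb{Z}$. Then
\begin{equation}\label{eq:main}
\deg^u\Big(\sum_D(f_1,\ldots,f_n)\Big)=\Big(\bigoplus_{i=1}^n\beta_i,\ \prod_{i=1}^n d_i\cdot\prod_{i<j}(r_i-r_j)^{2m_im_j}\Big).
\end{equation}
\end{thm}

The only earlier proof known to us is the one in \cite{IMSTW}. It first treats the local degrees of a rational function with zeros of arbitrary multiplicity, using a formula for these local degrees and a generalized discriminant called the duplicant. It then passes to arbitrary classes by means of Morel's anabelian and van Kampen theorems, a $2$-nilpotent quotient of the sheaf $\pi_1^{\A^1}(\bigvee_i\P^1)$, and a downward induction on the ranks.

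Our proof also has two steps. Call a map $F$ between abelian groups \emph{affine} if $F-F(0)$ is a homomorphism. The right side of Equation~\ref{eq:main} is affine in each $f_i$. The first step is to see directly that the left side is too.

\begin{thm}\label{thm:affine}
The map $\sum_D:[\P^1,\P^1]^n\to[\P^1,\P^1]$ is affine in each variable when the other variables are held fixed.
\end{thm}

The reason is that the group $[S^1\wedge(\P^1-D),\P^1]$ acts on tuples $(f_1,\ldots,f_n)$ without changing their $D$-sum, and it acts on each entry by affine maps. Because $\P^1-\{r_i\}$ is contractible, some element of this group moves all entries but the $i$th to zero.

By Theorem~\ref{thm:affine}, it is enough to check Equation~\ref{eq:main} when each $f_i$ is zero or one of the generators $x/a$ of $[\P^1,\P^1]$. This is the second step. The $D$-sum of $x/a_1,\ldots,x/a_n$ is the reciprocal of $\sum_i a_i/(x-r_i)$, whose degree takes a few lines to compute. In particular, multiple zeros and fundamental group sheaves never appear, and negative ranks need no separate treatment. Beyond the foundations in \cite{MV99}, the only motivic input is the theorem of Morel and Cazanave that provides $\deg^u$.

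Several ingredients come from earlier work. The plan of checking the formula on rational functions and then extending it is that of \cite{IMSTW}, and the ``differences of differences'' lemma in Section 7 of that paper is a precursor of Theorem~\ref{thm:affine}. The use of collapse maps as pinch maps goes back to Cazanave \cite{Caz12}. Our local action is an analog of the action of $\mathcal{G}(F)$ on $\mathcal{G}(F)/\mathcal{G}(\mathcal{O}_v)$ in Morel's study of sheaves of groups \cite[Chapter 2]{Mor12}, and the scaling homotopy we apply to it is the one behind homotopy purity \cite{MV99}. Diagonalizing a B\'ezoutian by partial fractions is classical; see \cite{KW20} and \cite[Section 6]{IMSTW}.

\subsection{Outline}
Section~\ref{sec:notation} fixes conventions and states the results we quote. In Section~\ref{sec:action}, we construct the local action and show that it is affine. We deduce Theorem~\ref{thm:affine} in Section~\ref{sec:homotopically}, compute the $D$-sum of linear maps in Section~\ref{sec:algebraically}, and combine the two in Section~\ref{sec:proof}.

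\section{Terminology and notation}\label{sec:notation}
Spaces are simplicial Nisnevich sheaves on smooth $k$-schemes, with the $\A^1$-model structure of \cite{MV99}. This is a simplicial model structure whose cofibrations are the monomorphisms. Square brackets denote maps in the pointed homotopy category. We point $\P^1$ at $\infty$ and $\Gm$ at $1$, and we set $G:=[\P^1,\P^1]$.

\subsection{Pairs and excision}
A \emph{pair} $(X,W)$ consists of a smooth $k$-scheme $X$ and a subscheme $W$ that is either a non-empty open or a rational point. We write
\[
H(X,W):=[X/W,\P^1],
\]
and we denote the class of the constant map by $0$. This set is contravariant in the pair, and $H(X,W)\to H(X\times\A^1,W\times\A^1)$ is a bijection. \emph{Excision} is the fact that $V/(V\cap W)\to X/W$ is an isomorphism of sheaves whenever $X=V\cup W$ is an open cover.

Let $r\in\A^1(k)$. The map $c_r$ is an equivalence because $\P^1-\{r\}\cong\A^1$. Together with excision, this shows that for every open neighborhood $V\subseteq\P^1$ of $r$, the restriction maps
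\begin{equation}\label{eq:local}
G=H(\P^1,\{\infty\})\longleftarrow H(\P^1,\P^1-\{r\})\longrightarrow H(V,V-\{r\})
\end{equation}
are bijections. We use them to identify $H(V,V-\{r\})$ with $G$. This identification is compatible with shrinking $V$.

We also identify the target $\P^1$ with $\P^1/(\P^1-\{0\})$ by means of $c_0$. Thus a morphism $X\to\P^1$ with no zeros on $W$ has a class in $H(X,W)$.

\subsection{The unstable degree}
The group law on $G$ comes from the suspension coordinate in the standard equivalence
\begin{equation}\label{eq:suspension}
\P^1\xrightarrow{c_0}\P^1/(\P^1-\{0\})\cong\A^1/\Gm\xrightarrow{\partial}S^1\wedge\Gm,
\end{equation}
where $\partial$ is the connecting map of the cofiber sequence of $\Gm\subset\A^1$.

A \emph{pointed rational function} is a quotient $P/Q$ of coprime polynomials, with $P$ monic and $\deg Q<\deg P$. Its \emph{B\'ezoutian} is the symmetric matrix $\Bez(P/Q)=(b_{ij})$ given by
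\[
\frac{P(x)Q(y)-P(y)Q(x)}{x-y}=\sum_{0\leq i,j<\deg P}b_{ij}x^iy^j.
\]
As in \cite{IMSTW}, the map $\deg^u$ in Theorem~\ref{thm:main} is the one supplied by the following result; see \cite[Theorem 7.36]{Mor12} and \cite[Theorem 3.6, Corollary 3.10, and Theorem 3.22]{Caz12}.

\begin{thm}[Morel, Cazanave]\label{thm:degree}
There is an isomorphism of groups $\deg^u:G\to\GW^u(k)$ that sends each pointed rational function $P/Q$ to $(\Bez(P/Q),\det\Bez(P/Q))$.
\end{thm}

Addition in $\GW^u(k)$ is $(\beta,d)+(\beta',d')=(\beta\oplus\beta',dd')$. In particular, $G$ is abelian.

\begin{lem}\label{lem:generators}
The maps $x/a$, for $a\in k^\times$, generate $G$.
\end{lem}
\begin{proof}
We have $\deg^u(x/a)=(\langle a\rangle,a)$, and the forms $\langle a\rangle$ generate $\GW(k)$. The kernel of $\GW^u(k)\to\GW(k)$ consists of the elements $(0,b^2)=\deg^u(x/b^2)-\deg^u(x/1)$.
\end{proof}

\section{The local action}\label{sec:action}
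Choose a fibrant pointed model $T$ of $\P^1$. For a smooth $k$-scheme $W$, consider the group
\[
\Gamma(W):=\pi_1(T(W))=[S^1\wedge W_+,\P^1],
\]
which we write multiplicatively. We call its elements \emph{constant} if they are pulled back from $\Gamma(\Spec k)$. For $\gamma\in\Gamma(W)$ and $w\in W(k)$, we write $\gamma(w)$ for the restriction of $\gamma$ to $w$, and also for the corresponding constant.

\begin{lem}\label{lem:action}
For each pair $(X,W)$, the group $\Gamma(W)$ acts on the left on $H(X,W)$, and the following hold.
\begin{enumerate}[(i)]
\item For each map of pairs $g$, we have $g^*(\gamma\cdot\xi)=g^*\gamma\cdot g^*\xi$.
\item The stabilizer of $0$ is the image of $\Gamma(X)\to\Gamma(W)$. In particular, constants fix $0$.
\item If $X\cong\A^1$ and $w\in W(k)$, then each element of $H(X,W)$ equals $\gamma\cdot0$ for some $\gamma$ with $\gamma(w)=1$.
\end{enumerate}
\end{lem}
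\begin{proof}
Restriction $T(X)\to T(W)$ is a Kan fibration. Its fiber is the space of pointed maps $X/W\to T$, whose set of components is $H(X,W)$. We take the usual action of $\pi_1$ of the base on $\pi_0$ of the fiber \cite[Section I.7]{GJ99}. It is natural, and there is an exact sequence
\[
\Gamma(X)\to\Gamma(W)\xrightarrow{\gamma\mapsto\gamma\cdot0}H(X,W)\to\pi_0T(X)\to\pi_0T(W).
\]
This gives (i) and (ii). In case (iii), the last arrow is injective, since its composite with restriction to $w$ is bijective by $\A^1$-invariance. Each element of $H(X,W)$ therefore has the form $\gamma\cdot0$. By (ii), we may replace $\gamma$ with $\gamma\,\gamma(w)^{-1}$.
\end{proof}

For the pair $(\A^1,\Gm)$, this action encodes the group law of $G$. Indeed, restriction to $1\in\Gm$ is split, so the normal subgroup
\[
N:=\{\nu\in\Gamma(\Gm):\nu(1)=1\}
\]
is $[S^1\wedge\Gm,\P^1]$. On $N$, the boundary map $\nu\mapsto\nu\cdot0$ is precomposition with $\partial$. Thus Equation~\ref{eq:suspension} says that
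\begin{equation}\label{eq:N}
N\to H(\A^1,\Gm)=G,\qquad\nu\mapsto\nu\cdot0
\end{equation}
is an isomorphism of groups. (Since $G$ is abelian, conventions about the direction of loops do not affect this statement.)

\begin{prop}\label{prop:local}
Let $V\subseteq\P^1$ be an open neighborhood of $r\in\A^1(k)$. Then each $\gamma\in\Gamma(V-\{r\})$ acts on $H(V,V-\{r\})=G$ by an affine map.
\end{prop}
\begin{proof}
The translation $x\mapsto x+r$ induces the identity on $G$, by the pointed homotopy $x+tr$. By Lemma~\ref{lem:action}(i), we may therefore translate and shrink $V$ so that $r=0$ and $V\subseteq\A^1$.

Use Equation~\ref{eq:N} to choose $\nu\in N$ with $\nu\cdot0=\gamma\cdot0$. By Lemma~\ref{lem:action}(ii), there is an element $u\in\Gamma(V)$ with $\gamma=\nu u$ on $V-\{0\}$. Since the map in Equation~\ref{eq:N} is an isomorphism of groups, $\nu$ acts on $G$ by a translation. For the same reason, a constant $c$ acts by a homomorphism: for $\mu\in N$, we have
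\[
c\cdot(\mu\cdot0)=(c\mu c^{-1})\cdot0.
\]
It is thus enough to show that $u$ acts in the same way as the constant $u(0)$.

Let $X=\{(x,t)\in V\times\A^1:tx\in V\}$, an open neighborhood of $Z=\{0\}\times\A^1$ in $V\times\A^1$. By excision and $\A^1$-invariance, the projection $p:X\to V$ induces a bijection
\[
p^*:H(V,V-\{0\})\to H(X,X-Z).
\]
The sections $s_0(x)=(x,0)$ and $s_1(x)=(x,1)$ of $p$ are maps of pairs, so $s_0^*=s_1^*=(p^*)^{-1}$. Let $\tilde u\in\Gamma(X-Z)$ be the pullback of $u$ along $(x,t)\mapsto tx$. For each $f\in G$, Lemma~\ref{lem:action}(i) now gives
\[
u\cdot f=s_1^*(\tilde u\cdot p^*f)=s_0^*(\tilde u\cdot p^*f)=u(0)\cdot f.\qedhere
\]
\end{proof}

\section{Divisorial sums, homotopically}\label{sec:homotopically}
Set $U=\P^1-D$ and $U_i=U\cup\{r_i\}$. The opens $U_i$ cover $\P^1$, and any two of them meet in $U$. Hence
\[
\P^1/U\cong\bigvee_{i=1}^nU_i/U\cong\bigvee_{i=1}^n\P^1/(\P^1-\{r_i\}),
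\]
and this is the isomorphism that appears in $\cv_D$. We can therefore restate the definition of the $D$-sum as follows. Restriction is a bijection
\[
H(\P^1,U)\to\prod_{i=1}^nH(U_i,U)=G^n,\qquad\xi\mapsto(\xi_1,\ldots,\xi_n),
\]
and
\begin{equation}\label{eq:sum}
\sum_D(\xi_1,\ldots,\xi_n)=c_D^*\xi,
\end{equation}
where $c_D^*$ is restriction along the map of pairs $(\P^1,\{\infty\})\to(\P^1,U)$. We call the $\xi_i$ the \emph{components} of $\xi$. The group $\Gamma(U)$ acts on each $H(U_i,U)=G$, and we denote the $i$th of these actions by $\gamma\cdot_if$.

\begin{lem}\label{lem:moves}
Let $f_1,\ldots,f_n\in G$.
\begin{enumerate}[(i)]
\item Let $D'\subseteq D$ be non-empty, and suppose that $f_i=0$ whenever $r_i\notin D'$. Then $\sum_D(f_1,\ldots,f_n)=\sum_{D'}(f_i)_{r_i\in D'}$.
\item If $\gamma\in\Gamma(U)$ and $\gamma(\infty)=1$, then $\sum_D(\gamma\cdot_1f_1,\ldots,\gamma\cdot_nf_n)=\sum_D(f_1,\ldots,f_n)$.
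\end{enumerate}
\end{lem}
\begin{proof}
(i): Take the class in $H(\P^1,\P^1-D')$ with components $(f_i)_{r_i\in D'}$ and restrict it to $(\P^1,U)$. The components at points of $D'$ do not change. The others are $0$, since $U_i\subseteq\P^1-D'$ when $r_i\notin D'$. Now apply Equation~\ref{eq:sum} to $D$ and to $D'$.

(ii): Let $\xi$ have components $f_i$. By Lemma~\ref{lem:action}(i), the class $\gamma\cdot\xi$ has components $\gamma\cdot_if_i$, and $c_D^*(\gamma\cdot\xi)=\gamma(\infty)\cdot c_D^*\xi=c_D^*\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Fix $i$, and fix $f_j\in G$ for all $j\neq i$. Let $\xi\in H(\P^1,U)$ have components $\xi_j=f_j$ for $j\neq i$ and $\xi_i=0$. The scheme $A=\P^1-\{r_i\}$ is isomorphic to $\A^1$. By Lemma~\ref{lem:action}(iii), the restriction of $\xi$ to $(A,U)$ equals $\gamma^{-1}\cdot0$ for some $\gamma\in\Gamma(U)$ with $\gamma(\infty)=1$. Restricting further to $U_j\subseteq A$, we find that $\gamma\cdot_jf_j=0$ for all $j\neq i$.

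Now let $f_i\in G$ be arbitrary, and note that $\gamma$ does not depend on it. Lemma~\ref{lem:moves} gives
\[
\sum_D(f_1,\ldots,f_n)=\sum_D(0,\ldots,0,\gamma\cdot_if_i,0,\ldots,0)=\sum_{\{r_i\}}(\gamma\cdot_if_i)=\gamma\cdot_if_i.
\]
This is an affine function of $f_i$ by Proposition~\ref{prop:local}.
\end{proof}

\section{Divisorial sums, algebraically}\label{sec:algebraically}
We next evaluate the $D$-sum on generators. Let $a_1,\ldots,a_n\in k^\times$, and put
\[
P=\prod_{i=1}^n(x-r_i),\qquad P_i=\frac{P}{x-r_i},\qquad Q=\sum_{i=1}^na_iP_i.
\]
Since $Q(r_i)=a_iP_i(r_i)\neq0$, the quotient $P/Q$ is a pointed rational function. Its reciprocal is $\sum_ia_i/(x-r_i)$.

\begin{lem}\label{lem:partial fractions}
We have $\sum_D(x/a_1,\ldots,x/a_n)=P/Q$ in $G$.
\end{lem}
\begin{proof}
The function $P/Q$ has no zeros on $U$, so it has a class $\xi\in H(\P^1,U)$ with $c_D^*\xi=P/Q$. By Equation~\ref{eq:sum}, we must show that $\xi_i=x/a_i$. The function
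\[
h(x,t)=\frac{a_i}{x-r_i}+t\sum_{j\neq i}\frac{a_j}{x-r_j}
\]
is regular on $U\times\A^1$. Moreover, $(x-r_i)h$ is regular near $\{r_i\}\times\A^1$ and takes the value $a_i\neq0$ on that line. Thus $1/h$ is a morphism $U_i\times\A^1\to\P^1$ with no zeros on $U\times\A^1$. Comparing $t=1$ with $t=0$ shows that $\xi_i\in H(U_i,U)$ is the class of $(x-r_i)/a_i$. This function is defined on all of $\P^1$ and vanishes only at $r_i$, so Equation~\ref{eq:local} identifies $\xi_i$ with the class of $(x-r_i)/a_i$ in $G$. Finally, $(x-tr_i)/a_i$ is a pointed homotopy between this map and $x/a_i$.
\end{proof}

\begin{prop}\label{prop:linear}
Equation~\ref{eq:main} holds when $f_i=x/a_i$ for all $i$.
\end{prop}
\begin{proof}
Let $\Delta=\prod_{i<j}(r_i-r_j)$. By Lemma~\ref{lem:partial fractions}, the claim is that
\[
\deg^u(P/Q)=\Big(\bigoplus_{i=1}^n\langle a_i\rangle,\ \Delta^2\prod_{i=1}^na_i\Big).
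\]
From $P=(x-r_i)P_i$, we obtain $P(x)P_i(y)-P(y)P_i(x)=(x-y)P_i(x)P_i(y)$, and hence
\[
\frac{P(x)Q(y)-P(y)Q(x)}{x-y}=\sum_{i=1}^na_iP_i(x)P_i(y).
\]
In other words, $\Bez(P/Q)=M^\intercal\diag(a_1,\ldots,a_n)M$, where the $i$th row of $M$ lists the coefficients of $P_i$. Let $R$ be the Vandermonde matrix whose $j$th column is $(1,r_j,\ldots,r_j^{n-1})^\intercal$. Then $MR=(P_i(r_j))_{i,j}$ is diagonal, with determinant $\prod_{i\neq j}(r_i-r_j)=\pm\Delta^2$. Since $\det R=\pm\Delta\neq0$, we get $\det M=\pm\Delta$. The claim follows from Theorem~\ref{thm:degree}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The difference of the two sides of Equation~\ref{eq:main} is the map $\Phi:G^n\to\GW^u(k)$ given by
\[
\Phi(f_1,\ldots,f_n)=\deg^u\Big(\sum_D(f_1,\ldots,f_n)\Big)-\sum_{i=1}^n\deg^u(f_i)-\sum_{i<j}m_im_j\big(0,(r_i-r_j)^2\big).
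\]
The degree and the rank are homomorphisms, so Theorem~\ref{thm:affine} implies that $\Phi$ is affine in each variable.

Let $S=\{0\}\cup\{x/a:a\in k^\times\}\subseteq G$. We claim that $\Phi$ vanishes on $S^n$. This is clear for the tuple $(0,\ldots,0)$. For any other tuple, Lemma~\ref{lem:moves}(i) lets us delete the zero entries, along with their points of $D$, without changing either side of Equation~\ref{eq:main}. Proposition~\ref{prop:linear} applies to what remains.

An affine map on $G$ that vanishes on $S$ is a homomorphism, and it is zero by Lemma~\ref{lem:generators}. Thus if $\Phi$ vanishes on $G^{i-1}\times S^{n-i+1}$, then it vanishes on $G^i\times S^{n-i}$. Taking $i=1,\ldots,n$ in turn, we conclude that $\Phi=0$.
\end{proof}

\begin{rem}
The local-to-global formula \cite[Theorem 1.2]{IMSTW}, which is the base case of the original proof, now follows as a corollary. Let $f$ be a pointed rational function whose zeros are the points of $D$, with any multiplicities, and let $\xi$ be its class in $H(\P^1,U)$. The unstable local degree of $f$ at $r_i$ is by definition $\deg^u(\xi_i)$. Equation~\ref{eq:sum} says that $f=\sum_D(\xi_1,\ldots,\xi_n)$, so Theorem~\ref{thm:main} expresses $\deg^u(f)$ in terms of the local degrees.
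\end{rem}

\begin{thebibliography}{IMSTW24}

\bibitem[Caz12]{Caz12}
C.~Cazanave, \emph{Algebraic homotopy classes of rational functions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), no.~4, 511--534.

\bibitem[GJ99]{GJ99}
P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory}, Progress in Mathematics, vol.~174, Birkh\"auser, 1999.

\bibitem[IMSTW24]{IMSTW}
J.~Igieobo, S.~McKean, S.~Sanchez, D.~Taylor, and K.~Wickelgren, \emph{Motivic configurations on the line}, arXiv:2411.15347, 2024.

\bibitem[KW20]{KW20}
J.~L. Kass and K.~Wickelgren, \emph{A classical proof that the algebraic homotopy class of a rational function is the residue pairing}, Linear Algebra Appl. \textbf{595} (2020), 157--181.

\bibitem[Mor12]{Mor12}
F.~Morel, \emph{$\mathbb{A}^1$-algebraic topology over a field}, Lecture Notes in Mathematics, vol.~2052, Springer, 2012.

\bibitem[MV99]{MV99}
F.~Morel and V.~Voevodsky, \emph{$\mathbb{A}^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 45--143.

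\end{thebibliography}
\end{document}
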